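\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathsf C}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mack}{\mathbf{Mack}}
\newcommand{\uR}{\underline R}
\newcommand{\uA}{\underline A}
\newcommand{\HS}{\tr^g_{\mathrm{HS}}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

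\begin{document}

\title{Twisted Shadows and Traces from Twisted Coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun proved that $C_n$-twisted topological Hochschild homology is a twisted shadow. We give a short direct proof. On cofibrant bimodules the theory is a coequalizer, its cyclic isomorphism is $m\otimes n\mapsto gn\otimes m$, and the one axiom that needs checking holds because $g$ acts diagonally on smash products. The proof uses neither twisting data nor a previously constructed shadow. We also prove Sun's three other principal theorems. In particular, a matrix formula shows that the twisted Hattori--Stallings traces of a Green functor form a morphism of Mackey functors, for any finite group and any automorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Trace methods study algebraic $K$-theory by mapping it to Hochschild homology and its topological version $\THH$. Many formal properties of these maps come from invariance under cyclic rotation of the coefficient bimodules. Ponto axiomatized this invariance in the notion of a shadow on a bicategory \cite{Ponto,PS}, and $\THH$ is an example \cite{CP}.

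For a $C_n$-ring spectrum $R$, the twisted theory $\THH_{C_n}(R;M)$ lets the generator $g=e^{2\pi i/n}$ act in the last face map of the cyclic bar construction \cite{ABGHLM,AGHKK}. Green functors have a parallel theory \cite{BGHL}. Adamyk, Gerhardt, Hess, Klang and Kong constructed cyclic isomorphisms for these theories and noted that Ponto's axioms fail \cite[\S4]{AGHKK}. Sun's first main result is that the weaker axioms of Beliakova, Putyra and Wehrli \cite{BPW} do hold \cite[Theorem~1.1]{Sun}.

\begin{thm}[Theorem~\ref{thm:main} and Remark~\ref{rem:compare}]\label{A}
Twisted topological Hochschild homology $\THH_{C_n}(R;M)$ is a $g$-twisted shadow, with values in $\Ho\Sp^{C_n}$, on the homotopy bicategory of $C_n$-ring spectra and bimodules.
\end{thm}

The proof in \cite{Sun} starts from the ordinary Hochschild shadow. It builds a bicategory of $G$-twists, compares it with a bicategory of semilinear bimodules, and transfers the hexagon and triangle axioms from the ordinary shadow to the twisted one.

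Our proof needs none of these steps. The triangle axiom follows from the hexagon, so unit bimodules can be ignored. We may therefore compute entirely with cofibrant bimodules. For these, composition is the relative smash product, and $\THH_{C_n}(R;M)$ is the quotient of $M$ by $mr\sim g(r)m$. The cyclic isomorphism is $m\otimes n\mapsto gn\otimes m$, and the hexagon is the identity $g(n\otimes p)=gn\otimes gp$.

We also prove the other three theorems in the introduction of \cite{Sun}.

\begin{thm}[Theorem~\ref{thm:general}]\label{B}
Let $\V$ be a symmetric monoidal simplicial model category as in Section~\ref{sec:model}. For any $G$-twisting data on $\Ho\Mod(\V)$ and any $g\in G$, the construction $\HH^g_\V$ is a $g$-twisted shadow on $\Ho\Mod(\V)^{G\text{-}\mathrm{tw}}$. When $\V=s\Mack_{C_n}$, so is each of its homology Mackey functors.
\end{thm}

In this generality the twisting data need not come from point-set automorphisms. Here we keep Sun's argument for the hexagon, written as a three-line calculation. The savings are the triangle axiom and the construction of the bicategory.

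\begin{thm}[Theorem~\ref{thm:HS}]\label{Cthm}
Let $R$ and $S$ be $G$-rings, and let $f$ be an endomorphism of a left dualizable $G$-twisted $1$-cell $P\colon R\to S$. Write $\gamma\colon P\to{}^gP$ for the action of $g\in G$, and $\rho_s$ for the right action of $s\in S$. Then
\[
\tr^g(f)([s])=\HS(\gamma f\rho_s)=\HS(\gamma\rho_sf).
\]
\end{thm}

\begin{thm}[Theorem~\ref{thm:Dennis}]\label{D}
Let $G$ be a finite group and $g$ an automorphism of a $G$-Green functor $\uR$. The twisted Hattori--Stallings traces at the orbits $G/H$ are well defined on Grothendieck groups and form a morphism of Mackey functors $\underline K{}_0^g(\uR)\to\underline{\HH}{}_0^g(\uR)$.
\end{thm}

Sun's statement is the case $G=C_n$, with $g$ the action of a group element. Our proof writes a map of free modules as a matrix $a\in\uR(U\times_XU)$. Its trace is the transfer of the restriction of $a$ to the diagonal, and the theorem then follows from the Mackey axiom.

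Several ingredients have earlier sources. Twisted coinvariants of algebras, and the use of resolutions to make twisted Hochschild homology cyclic, appear in \cite[\S3.8]{BPW}. Ordinary shadows are derived from point-set shadows in \cite{PSL} and \cite[\S7]{Mal}. The redundancy of unit axioms is familiar in other settings; see \cite{Houston} for pseudonatural transformations. The description of maps between free modules over a Green functor is standard \cite{Bouc}. What we add is the use of these ideas to shorten the proofs of Sun's theorems.

\subsection*{Organization}
Section~2 fixes definitions. Section~3 proves Theorem~\ref{A} in its first two subsections and Theorem~\ref{B} in the third. Section~4 proves Theorems~\ref{Cthm} and~\ref{D}. No result of \cite{Sun} is used.

\section{Background}

This section recalls the twisted shadow axioms and the homotopy bicategory of bimodules.

\subsection{Twisted shadows}
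We write composition $\odot$ in a bicategory from left to right and denote unit $1$-cells by $U$. Associators and unitors are suppressed.

\begin{definition}
A \emph{twisted shadow} on a bicategory $\B$ with values in a category $\mathcal T$ consists of functors $H\colon\B(R,R)\to\mathcal T$ and natural isomorphisms $t_{M,N}\colon H(M\odot N)\to H(N\odot M)$. They must satisfy the \emph{hexagon axiom}
\begin{equation}\label{eq:hex}
t_{M,N\odot P}=t_{P\odot M,N}\circ t_{M\odot N,P}
\end{equation}
and the \emph{triangle axiom} $t_{M,U}=\id$.
\end{definition}

These are the axioms of \cite[Proposition~4.2]{Sun}; the prefix in ``$g$-twisted'' records the element used to build $H$. An ordinary shadow $(\sh{-},\theta)$ is an example. Its hexagon reads $\theta_{M\odot N,P}=\theta_{N,P\odot M}\circ\theta_{M,N\odot P}$. Setting $P=U$ gives $\theta_{N,M}\circ\theta_{M,N}=\id$, which turns that hexagon into \eqref{eq:hex}.

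\begin{lemma}\label{lem:unit}
The triangle axiom follows from the hexagon axiom.
\end{lemma}

\begin{proof}
The unitors make $t_{M,U}$ an automorphism $u$ of $H(M)$. Put $N=P=U$ in \eqref{eq:hex}. By naturality of $t$ with respect to the unitors, the result is $u=u\circ u$. Hence $u=\id$.
\end{proof}

\subsection{Twisted Hochschild constructions}\label{sec:model}
We work in the setting of \cite[\S3.1]{AGHKK}, as does \cite{Sun}. Thus $\V$ is a cofibrantly generated, closed symmetric monoidal, simplicial model category, with $\otimes$ commuting with simplicial tensors. Each category of bimodules is assumed to have the model structure whose weak equivalences and fibrations are created in $\V$. For $(R,S)$-bimodules, the generating (acyclic) cofibrations are the maps $R\otimes i\otimes S$, where $i$ is a generating (acyclic) cofibration of $\V$.

Write $|X_\bullet|$ for the homotopy colimit of a simplicial object. We omit fibrant replacements. If $X_\bullet$ is levelwise cofibrant, then $|X_\bullet|$ is cofibrant \cite[Theorem~18.5.2]{Hir}. If it also has an augmentation with an extra degeneracy, then $|X_\bullet|\to X_{-1}$ is a weak equivalence \cite[\S4.5]{Riehl}.

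The objects of the bicategory $\Ho\Mod(\V)$ are the monoids that are cofibrant in $\V$. Its hom-categories are the homotopy categories of bimodules, and we represent $1$-cells by cofibrant bimodules. Composition is the bar construction $M\odot N=|B_\bullet(M;S;N)|$. The associator identifies both bracketings of a triple composite with the homotopy colimit of the bisimplicial bar construction.

Given an automorphism $g$ of $R$, let ${}^gM$ denote $M$ with its left action precomposed with $g$. For an $(R,R)$-bimodule $M$, put
\[
\HH^g_\V(R;M)=|B^{\mathrm{cyc}}_\bullet(R;{}^gM)|.
\]
The $q$-simplices are $M\otimes R^{\otimes q}$, and the last face sends $m\otimes r_1\otimes\dots\otimes r_q$ to $g(r_q)m\otimes r_1\otimes\dots\otimes r_{q-1}$.

The main examples are orthogonal $C_n$-spectra $\Sp^{C_n}$ and simplicial Mackey functors $s\Mack_{C_n}$ \cite[Example~4.1.1]{AGHKK}. Since $C_n$ is abelian, in both cases each $g\in C_n$ acts as a monoidal natural automorphism of the identity functor. For spectra, this action is defined through the symmetric monoidal equivalence of the point-set category $\Sp^{C_n}$ with $C_n$-objects in orthogonal spectra \cite[Theorem~V.1.5]{MM}. For $\V=\Sp^{C_n}$ and $g=e^{2\pi i/n}$, the construction $\HH^g_\V$ is by definition $\THH_{C_n}$.

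\section{Twisted Hochschild constructions as twisted shadows}

We first verify the hexagon for a coequalizer, and then show that this coequalizer computes $\HH^g_\V$. Formulas in elements abbreviate morphisms of $\V$ built from structure maps and the symmetry.

\subsection{Twisted coinvariants}\label{sec:coinv}
In this subsection $\V$ is any cocomplete closed symmetric monoidal category. A \emph{$g$-monoid} is a monoid with an automorphism, written $g$. A \emph{$g$-bimodule} over two $g$-monoids is a bimodule with an automorphism $g$ of its underlying object such that $g(rms)=g(r)(gm)g(s)$. Maps of $g$-bimodules commute with $g$, and $g$ acts diagonally on $M\otimes_SN$.

The \emph{twisted coinvariants} of an $(R,R)$-bimodule $M$ are the coequalizer
\[
\C(M)=M/\bigl(mr\sim g(r)m\bigr)
\]
of two maps $M\otimes R\rightrightarrows M$. This object is denoted $\HH^g_0(R;M)$ in \cite{Sun}.

\begin{lemma}\label{lem:rotate}
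For $g$-bimodules $M\colon R\to S$ and $N\colon S\to R$, the formula $m\otimes n\mapsto gn\otimes m$ induces a natural isomorphism
\[
t_{M,N}\colon\C(M\otimes_SN)\longrightarrow\C(N\otimes_RM).
\]
These isomorphisms satisfy \eqref{eq:hex}.
\end{lemma}

\begin{proof}
The source is the quotient of $M\otimes N$ by the relations
\[
ms\otimes n\sim m\otimes sn,\qquad m\otimes nr\sim g(r)m\otimes n.
\]
Apply the isomorphism $m\otimes n\mapsto gn\otimes m$, and make the invertible substitutions $n'=gn$ and $r'=g(r)$. The relations become
\[
n'\otimes ms\sim g(s)n'\otimes m,\qquad n'r'\otimes m\sim n'\otimes r'm,
\]
and these present the target as a quotient of $N\otimes M$. So $t_{M,N}$ is a well-defined isomorphism, and the formula shows that it is natural.

The hexagon can be checked after composing with the quotient map from $M\otimes N\otimes P$. There both sides are $m\otimes n\otimes p\mapsto gn\otimes gp\otimes m$.
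\end{proof}

\subsection{Twisted THH}
Now let $\V$ be as in Section~\ref{sec:model}, and let all monoids be cofibrant in $\V$.

\begin{lemma}\label{lem:derive}
The functors $\otimes_S$ and $\C$ preserve cofibrant objects and weak equivalences between them. For cofibrant bimodules, the augmentations
\[
M\odot N\longrightarrow M\otimes_SN\qquad\text{and}\qquad\HH^g_\V(R;M)\longrightarrow\C(M)
\]
are weak equivalences.
\end{lemma}

\begin{proof}
On free bimodules we have
\begin{align*}
(R\otimes X\otimes S)\otimes_S(S\otimes Y\otimes T)&\cong R\otimes(X\otimes S\otimes Y)\otimes T,\\
\C(R\otimes X\otimes R)&\cong R\otimes X,\\
B_q(R\otimes X\otimes S;S;S)&\cong R\otimes(X\otimes S^{\otimes(q+1)})\otimes S.
\end{align*}
The three functors have right adjoints in each variable, and the Quillen condition can be tested on generating (acyclic) cofibrations \cite[Lemma~2.1.20, Corollary~4.2.5]{Hovey}. Since $R$ and $S$ are cofibrant, $\otimes_S$ is a left Quillen bifunctor, and $\C$ and $B_q(-;S;S)$ are left Quillen functors. Ken Brown's lemma gives the first claim.

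For cofibrant $M$, it follows that the augmentation $|B_\bullet(M;S;S)|\to M$ is a map of cofibrant bimodules. It is a weak equivalence by the extra degeneracy in $\V$. It therefore remains one after applying $-\otimes_SN$ or, when $S=R$, after applying $\C$. Both functors commute with $|-|$, and
\[
B_\bullet(M;S;S)\otimes_SN\cong B_\bullet(M;S;N),\qquad
\C\bigl(B_\bullet(M;R;R)\bigr)\cong B^{\mathrm{cyc}}_\bullet(R;{}^gM).
\]
The second isomorphism is $m\otimes r_1\otimes\dots\otimes r_q\otimes r\mapsto g(r)m\otimes r_1\otimes\dots\otimes r_q$.
\end{proof}

\begin{thm}\label{thm:main}
Let $g$ be a monoidal natural automorphism of the identity functor of $\V$. Then $\HH^g_\V$ is a twisted shadow on $\Ho\Mod(\V)$ with values in $\Ho\V$. In particular, this holds for $\THH_{C_n}$.
\end{thm}

\begin{proof}
Every monoid is a $g$-monoid, every bimodule is a $g$-bimodule, and every map commutes with $g$. By the first claim of Lemma~\ref{lem:derive}, the functors $\otimes_S$ and $\C$ on cofibrant bimodules descend to homotopy categories. So do the isomorphisms $t_{M,N}$ of Lemma~\ref{lem:rotate} and their hexagon.

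By the second claim, the augmentations identify these functors with $\odot$ and $\HH^g_\V$. This identification respects associators: on either bracketing, the iterated augmentation is the augmentation from the bisimplicial bar construction to $M\otimes_SN\otimes_TP$. Thus $\HH^g_\V$ satisfies the hexagon axiom, and Lemma~\ref{lem:unit} gives the triangle.
\end{proof}

\begin{remark}
The composite $t_{N,M}\circ t_{M,N}$ is $m\otimes n\mapsto gm\otimes gn$, which is the action of $g$. So if $g^n=\id$, then $2n$ successive rotations give the identity. For $g=\id$ we recover the ordinary Hochschild shadow of \cite[Proposition~3.1.5]{AGHKK}.
\end{remark}

\subsection{Bicategories of $G$-twists}
In \cite{Sun}, \emph{$G$-twisting data} on a bicategory $\B$ assign to each object $R$ a strong monoidal functor $\Theta_R\colon G\to\B(R,R)$. This is the same as a pseudofunctor $BG\to\B$ with value $R$. A $1$-cell of $\B^{G\text{-tw}}$ is a $1$-cell $M\colon R\to S$ with unital and multiplicative isomorphisms
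\[
\tau_h\colon\Theta_R(h)\odot M\to M\odot\Theta_S(h)\qquad(h\in G),
\]
that is, a pseudonatural transformation. The $2$-cells are the modifications. Hence $\B^{G\text{-tw}}$ is a full sub-bicategory of the usual bicategory of pseudofunctors $BG\to\B$ \cite[\S4.4]{JY}.

\begin{thm}\label{thm:general}
Let $(\sh{-},\theta)$ be a shadow on a bicategory $\B$ with $G$-twisting data, and let $g\in G$. Then $M\mapsto\sh{\Theta_R(g^{-1})\odot M}$ is a twisted shadow on $\B^{G\text{-}\mathrm{tw}}$.
\end{thm}

\begin{proof}
Write $\odot$ as juxtaposition, and write $L$ for $\Theta_R(g^{-1})$ at any object $R$. Let $c_N\colon NL\to LN$ be the inverse of $\tau_{g^{-1}}$. By the definitions of $2$-cells and of composition in $\B^{G\text{-tw}}$, it is natural in $N$ and satisfies $c_{NP}=(c_NP)\circ(Nc_P)$. Following \cite{Sun}, define the natural isomorphism
\begin{equation}\label{eq:sun}
t_{M,N}\colon\sh{LMN}\xrightarrow{\ \theta_{LM,N}\ }\sh{NLM}\xrightarrow{\ \sh{c_NM}\ }\sh{LNM}.
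\end{equation}
Naturality of $\theta$, followed by \eqref{eq:hex} for $\theta$, gives
\begin{align*}
t_{PM,N}\circ t_{MN,P}
&=\sh{c_NPM}\circ\theta_{LPM,N}\circ\sh{c_PMN}\circ\theta_{LMN,P}\\
&=\sh{c_NPM}\circ\sh{Nc_PM}\circ\theta_{PLM,N}\circ\theta_{LMN,P}\\
&=\sh{c_{NP}M}\circ\theta_{LM,NP}=t_{M,NP}.
\end{align*}
Now apply Lemma~\ref{lem:unit}.
\end{proof}

For arbitrary twisting data on $\Ho\Mod(\V)$, the construction $\HH^g_\V(R;M)$ is defined as the ordinary Hochschild shadow of $\Theta_R(g^{-1})\odot M$. Composing a twisted shadow with a functor, such as homology, gives another twisted shadow. This proves Theorem~\ref{B}.

\begin{remark}\label{rem:compare}
The cyclic isomorphisms of Lemma~\ref{lem:rotate} and Theorem~\ref{thm:main} are those of \cite{Sun}. For monoids with $G$-action, $\Theta_R(h)$ is $R$ with its right action twisted by $h$. It is free on $1$ on either side, so a constraint has the form $\tau_h(1\otimes n)=hn\otimes1$. Bilinearity and multiplicativity of $\tau$ say that this defines a semilinear $G$-action. Thus $c_N(n\otimes1)=1\otimes gn$. For the point-set shadow, whose $\theta$ is the swap, \eqref{eq:sun} becomes
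\[
1\otimes m\otimes n\longmapsto n\otimes1\otimes m\longmapsto1\otimes gn\otimes m.
\]
Under the isomorphism ${}^gM\cong L\otimes_RM$, $m\mapsto1\otimes m$, this is our formula. The same computation applies to cofibrant bimodules in $\Ho\Mod(\V)$. There $\theta$ is the swap of bisimplicial objects in \cite[Proposition~3.1.5]{AGHKK}, and the augmentations carry it to the point-set swap.
\end{remark}

\section{Twisted traces}

In this section we compute the twisted bicategorical trace from Lemma~\ref{lem:rotate}, and then treat Green functors using matrices.

\subsection{The twisted Hattori--Stallings trace}
Let $R$ be a $g$-monoid in a bicomplete closed symmetric monoidal category. For a left $R$-module $P$, write ${}^*P=\Hom_R(P,R)$, using the internal Hom. Recall that $P$ is dualizable if and only if the natural map
\[
\delta\colon{}^*P\otimes_RN\to\Hom_R(P,N),\qquad\delta(\xi\otimes n)(p)=\xi(p)n,
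\]
is invertible for all $N$. This holds for finitely generated projective modules over a ring or a Green functor. Since $[\xi(p)r]=[\xi(g(r)p)]$ in $\C(R)$, there is a map
\[
\pi\colon{}^*P\otimes_R{}^gP\to\C(R),\qquad\pi(\xi\otimes p)=[\xi(p)].
\]
The \emph{twisted Hattori--Stallings trace} is $\HS=\pi\delta^{-1}\colon\Hom_R(P,{}^gP)\to\C(R)$.

Suppose that $P\colon R\to S$ is a left dualizable $g$-bimodule. Its dual is ${}^*P$ with the conjugation action. The evaluation is $\epsilon(p\otimes\xi)=\xi(p)$. The coevaluation is $\eta=\delta^{-1}\rho$, where $\rho\colon S\to\Hom_R(P,P)$, $s\mapsto\rho_s$, is adjoint to the right action. The \emph{twisted bicategorical trace} $\tr^g(f)$ of an endomorphism $f$ of $P$ is the composite
\[
\C(S)\xrightarrow{\ \C((1\otimes f)\eta)\ }\C({}^*P\otimes_RP)\xrightarrow{\ t\ }\C(P\otimes_S{}^*P)\xrightarrow{\ \C(\epsilon)\ }\C(R).
\]
By Remark~\ref{rem:compare}, this is Sun's trace for both $G$-rings and Green functors. Let $\gamma\colon P\to{}^gP$ be the $R$-linear map $p\mapsto gp$.

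\begin{thm}\label{thm:HS}
As morphisms $S\to\C(R)$, we have $\tr^g(f)([s])=\HS(\gamma f\rho_s)=\HS(\gamma\rho_sf)$.
\end{thm}

\begin{proof}
The last two arrows above send $[\xi\otimes p]$ to $[\xi(gp)]=\pi(\xi\otimes\gamma p)$. By naturality of $\delta$,
\[
\tr^g(f)([s])=\pi(1\otimes\gamma f)\delta^{-1}(\rho_s)=\pi\delta^{-1}(\gamma f\rho_s).
\]
Finally, $f\rho_s=\rho_sf$ because $f$ is right $S$-linear.
\end{proof}

Twisting does not change the underlying map of a module homomorphism $h$, so we write $h$ for ${}^gh$.

\begin{lemma}\label{lem:cyclic}
Consider finitely generated projective modules over a ring or a Green functor.
\begin{enumerate}
\item For homomorphisms $h\colon P\to Q$ and $\psi\colon Q\to{}^gP$, we have $\HS(\psi h)=\HS(h\psi)$.
\item The trace is additive on short exact sequences of pairs $(P,\psi\colon P\to{}^gP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By naturality of $\delta$, both sides of (1) are the image of $\delta^{-1}(\psi)$ under the map ${}^*Q\otimes_R{}^gP\to\C(R)$ given by $\xi\otimes p\mapsto[\xi(hp)]$.

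For (2), let $(P',\psi')\xrightarrow{i}(P,\psi)\xrightarrow{q}(P'',\psi'')$ be short exact. Split the underlying modules, so that $ri=1$, $qs=1$ and $ir+sq=1$. Then (1) gives
\[
\HS(\psi)=\HS(\psi ir)+\HS(\psi sq)=\HS(r\psi i)+\HS(q\psi s)=\HS(\psi')+\HS(\psi'').\qedhere
\]
\end{proof}

\subsection{Twisted equivariant Dennis traces}
Let $G$ be a finite group and $g$ an automorphism of a $G$-Green functor $\uR$, so that $\underline{\HH}{}^g_0(\uR)=\C(\uR)$. Write $f^*$ and $f_*$ for restriction and transfer along a map $f$ of finite $G$-sets.

A \emph{Mackey functor over $X$} is a Mackey functor on the category of finite $G$-sets over $X$. For $X=G/H$, taking the fiber over $eH$ identifies these with $H$-Mackey functors. For general $X$ they form the product of such categories over the orbits of $X$. A \emph{module over $X$} is a module over the Green functor $\uR|_X\colon(V\to X)\mapsto\uR(V)$. The finite free modules over $X$ are
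\[
F^X_U=\uR|_X\mathbin\square\uA_U,\qquad F^X_U(V)=\uR(V\times_XU),
\]
where $\uA_U$ is the Mackey functor represented by $U\to X$.

Let $\mathcal E(X)$ be the exact category of pairs $(P,\psi)$, where $P$ is a retract of some $F^X_U$ and $\psi\colon P\to{}^gP$ is an isomorphism. Put $\underline K{}^g_0(\uR)(X)=K_0\mathcal E(X)$. Restriction to $X$ is strong monoidal and preserves colimits, so $\C(\uR|_X)=\C(\uR)|_X$. The Hattori--Stallings trace of $\psi$ is therefore an element
\[
\tr_X(\psi)\in\C(\uR)(X).
\]
For $X=G/H$, these are the category and the orbitwise trace of \cite[\S5.3]{Sun}.

A map $f\colon X\to Y$ gives functors between modules over $X$ and modules over $Y$:
\[
(\Res_fP)(V\to X)=P(V\to X\to Y),\qquad(\Ind_fQ)(V\to Y)=Q(X\times_YV\to X).
\]
In the second formula, $\uR(V)$ acts through restriction to $X\times_YV$. For a projection $G/K\to G/H$ these functors are $\Res^H_K$ and $\Ind^H_K$. For isomorphisms of orbits they are the conjugation functors. Both are exact and commute with ${}^g(-)$, and on free modules
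\begin{equation}\label{eq:free}
\Res_fF^Y_U\cong F^X_{X\times_YU},\qquad\Ind_fF^X_U\cong F^Y_U.
\end{equation}
So they induce exact functors between $\mathcal E(X)$ and $\mathcal E(Y)$.

The canonical bijections of iterated fiber products give composition isomorphisms for $\Res$ and $\Ind$, and base change isomorphisms for pullback squares. These module isomorphisms are natural in the underlying Mackey functor of $P$, so they commute with $\psi$. Also $\mathcal E(X\sqcup Y)\simeq\mathcal E(X)\times\mathcal E(Y)$. Hence $\underline K{}^g_0(\uR)$ is a Mackey functor.

For $p\colon U\to X$, let $\Delta\colon U\to U\times_XU$ be the diagonal. The module $F^X_U$ is freely generated by $e^X_U=\Delta_*1\in F^X_U(U)$. Define the \emph{matrix} of any homomorphism $\psi\colon F^X_U\to{}^gF^X_U$ to be
\[
a=\psi(e^X_U)\in\uR(U\times_XU).
\]

\begin{lemma}\label{lem:matrix}
With this notation, $\tr_X(\psi)=[p_*\Delta^*a]$.
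\end{lemma}

\begin{proof}
Abbreviate $\uR|_X$ to $\uR$ and $F^X_U$ to $F$. The representable functor $\uA_U$ is self-dual. Its coevaluation is given by the span $X\xleftarrow{p}U\xrightarrow{\Delta}U\times_XU$, and its evaluation by the reverse span. Thus ${}^*F\cong\uA_U\mathbin\square\uR$, and
\[
({}^*F\mathbin\square_{\uR}{}^gF)(X)\cong(\uA_U\mathbin\square F)(X)\cong F(U)=\uR(U\times_XU).
\]
The element $\delta^{-1}(\psi)$ is obtained by applying $1\mathbin\square\psi$ to the coevaluation $\Delta_*p^*1=e^X_U$, so it is $a$. The map $\pi$ contracts the two copies of $\uA_U$ in $\uA_U\mathbin\square\uR\mathbin\square\uA_U$ and then passes to $\C(\uR)$. The contraction is the action of the evaluation span, which is $p_*\Delta^*$.
\end{proof}

\begin{thm}\label{thm:Dennis}
The maps $[(P,\psi)]\mapsto\tr_X(\psi)$ are well defined and form a morphism of Mackey functors $\underline K{}^g_0(\uR)\to\underline{\HH}{}^g_0(\uR)$.
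\end{thm}

\begin{proof}
They are well defined by Lemma~\ref{lem:cyclic}(2). For $f\colon X\to Y$, we show that
\[
\tr_X(\Res_f\psi)=f^*\tr_Y(\psi)\qquad\text{and}\qquad\tr_Y(\Ind_f\psi)=f_*\tr_X(\psi).
\]
Here $\psi\colon P\to{}^gP$ is any homomorphism, with $P$ finitely generated projective over $Y$ in the first formula and over $X$ in the second. Choose a retraction $P\xrightarrow{i}F\xrightarrow{r}P$ with $F$ finite free. By Lemma~\ref{lem:cyclic}(1), replacing $\psi$ by $i\psi r$ changes none of these traces. So we may assume that $P$ is free on some $U$ and that $\psi$ has matrix $a$. We use the identifications \eqref{eq:free}.

\emph{Restriction.} Here $p\colon U\to Y$. Let $k\colon U'\to U$ and $p'\colon U'\to X$ be the projections from $U'=X\times_YU$. The Mackey axiom gives $e^X_{U'}=k^*e^Y_U$ in $F^Y_U(U')$. Since $\psi$ commutes with restrictions, the matrix of $\Res_f\psi$ is $(k\times k)^*a\in\uR(U'\times_XU')$. Its restriction to the diagonal is $k^*\Delta^*a$. Therefore
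\[
\tr_X(\Res_f\psi)=[p'_*k^*\Delta^*a]=[f^*p_*\Delta^*a]=f^*\tr_Y(\psi).
\]

\emph{Transfer.} Here $p\colon U\to X$. Let $j\colon U\times_XU\to U\times_YU$ be the inclusion, so that the diagonal over $Y$ is $j\Delta$. The transfer of $F^X_U$ along $(p,1)\colon U\to X\times_YU$ is
\[
j_*\colon\uR(U\times_XU)\longrightarrow\uR(U\times_YU)=(\Ind_fF^X_U)(U),
\]
and it sends $e^X_U$ to $e^Y_U$. Since $\psi$ commutes with transfers, the matrix of $\Ind_f\psi$ is $j_*a$. As $j$ is injective, the Mackey axiom gives $j^*j_*=\id$. Therefore
\[
\tr_Y(\Ind_f\psi)=[f_*p_*\Delta^*j^*j_*a]=f_*\tr_X(\psi).\qedhere
\]
\end{proof}

\begin{remark}
The invertibility of $\psi$ was never used, and the zero map has trace zero. The same proof therefore gives the reduced trace on arbitrary twisted endomorphisms in \cite[\S5.4]{Sun}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGHKK} K.~Adamyk, T.~Gerhardt, K.~Hess, I.~Klang and H.~J. Kong, \emph{A shadow perspective on equivariant Hochschild homologies}, Int. Math. Res. Not. IMRN (2023), no.~18, 15299--15357.

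\bibitem{ABGHLM} V.~Angeltveit, A.~J. Blumberg, T.~Gerhardt, M.~A. Hill, T.~Lawson and M.~A. Mandell, \emph{Topological cyclic homology via the norm}, Doc. Math. \textbf{23} (2018), 2101--2163.

\bibitem{BPW} A.~Beliakova, K.~K. Putyra and S.~M. Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. \textbf{215} (2019), 383--492.

\bibitem{BGHL} A.~J. Blumberg, T.~Gerhardt, M.~A. Hill and T.~Lawson, \emph{The Witt vectors for Green functors}, J. Algebra \textbf{537} (2019), 197--244.

\bibitem{Bouc} S.~Bouc, \emph{Green functors and $G$-sets}, Lecture Notes in Math. 1671, Springer, 1997.

\bibitem{CP} J.~A. Campbell and K.~Ponto, \emph{Topological Hochschild homology and higher characteristics}, Algebr. Geom. Topol. \textbf{19} (2019), 965--1017.

\bibitem{Hir} P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

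\bibitem{Houston} R.~Houston, \emph{Linear logic without units}, Ph.D. thesis, arXiv:1305.2231.

\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{JY} N.~Johnson and D.~Yau, \emph{2-dimensional categories}, Oxford Univ. Press, 2021.

\bibitem{Mal} C.~Malkiewich, \emph{Parametrized spectra, a low-tech approach}, arXiv:1906.04773.

\bibitem{MM} M.~A. Mandell and J.~P. May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. \textbf{159} (2002), no.~755.

\bibitem{Ponto} K.~Ponto, \emph{Fixed point theory and trace for bicategories}, Ast\'erisque \textbf{333} (2010).

\bibitem{PS} K.~Ponto and M.~Shulman, \emph{Shadows and traces in bicategories}, J. Homotopy Relat. Struct. \textbf{8} (2013), 151--200.

\bibitem{PSL} K.~Ponto and M.~Shulman, \emph{The linearity of traces in monoidal categories and bicategories}, Theory Appl. Categ. \textbf{31} (2016), 594--689.

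\bibitem{Riehl} E.~Riehl, \emph{Categorical homotopy theory}, Cambridge Univ. Press, 2014.

\bibitem{Sun} Z.~Sun, \emph{Twisted bicategorical shadows and traces}, arXiv:2609.04660 (2026).

\end{thebibliography}

\end{document}
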